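\documentclass[prb,aps,amssymb,footinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Congruence Subgroups and the Self-Similarity of the Generalized Harper Butterfly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which M\"obius recursions are obeyed by the Wannier diagram of Bloch electrons with nearest- and next-nearest-neighbor hopping. Every continuous self-similarity is shown to be built from integer matrices, so no species of butterfly has a flux scaling outside the known family of quadratic units. Depending on the couplings, the recursions form the full modular group, an explicit congruence subgroup, or only translations and reflections. For the couplings at which Satija found new species of butterflies, we obtain the whole Wannier diagram in closed form. Its orientation-preserving recursions form $\Gamma_0(6)$, the golden-mean scaling factor is forbidden, and the observed factor $2+\sqrt3$ is the smallest possible. The proofs combine a recent gap criterion at irrational flux with a theorem, proved here, on band touching at rational flux.
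\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an electron on a square lattice, plotted against the magnetic flux $\phi$, is Hofstadter's butterfly \cite{Hof}. If the energy is replaced by the filling $\rho$, its gaps become the straight lines $\rho=\sigma\phi+\tau$ of the Wannier diagram \cite{W}. Their slopes are the Hall conductances \cite{TKNN}.

Satija \cite{Sat} related this diagram to the Farey tree, and observed that the Farey hierarchy seems to survive next-nearest-neighbor (NNN) hopping. At one choice of couplings she found new species of butterflies, and a nested sequence of them generated by
\begin{equation}
T_0=\begin{pmatrix}-1&1\\-6&5\end{pmatrix}.\label{T0}
\end{equation}
Its scaling factor $2+\sqrt3$ belongs to the family $\zeta=[n^*+1;\overline{1,n^*}]$ known from the Harper model. She left two questions open. Can non-integer matrices give new universality classes? Which perturbations take the spectrum outside this renormalization?

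For the nearest-neighbor model, M\"obius recursions were constructed in Refs.~\onlinecite{LMP,SW,Eight}. At rational flux only its central gap can close \cite{vM,CEY}. With NNN hopping other gaps can close \cite{HK}, and numerical decimation finds self-similar wave functions in the strong-NNN phase only at special couplings \cite{KSC}. Recently Cavicchioli \cite{Cav}, extending work of Borgnia and Faust \cite{BF}, determined which gaps of the NNN model are open at irrational flux. We use his theorem.

In this paper we answer both questions for the Wannier diagram of the NNN model. There are no new scaling factors. However, the full Farey hierarchy does not survive in general, and we find exactly which part of it does. In particular, the divisibility of the lower left entry of $T_0$ by $6$ is forced.

Section II fixes the definitions. Section III treats closed gaps at rational flux. Section IV shows that self-similarities are integral, and Section V decides which ones occur. Section VI solves the model of Ref.~\onlinecite{Sat}. The Appendix proves a lemma on band touching.

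\section{The Generalized Butterfly Graph}

The Hamiltonian is
\[
H=2t_a\cos \hat p+2t_b\cos \hat x+2t_{ab}[\cos(\hat x+\hat p)+\cos(\hat x-\hat p)],\qquad [\hat x,\hat p]=2\pi i\phi ,
\]
with real couplings and $t_{ab}\neq0$. Using a rescaling, gauge changes, a rotation of the lattice and $H\to-H$ (which sends $\rho$ to $1-\rho$), we take $t_{ab}=1$ and $t_a\ge t_b\ge0$. We omit $t_a=t_b=0$, which is two decoupled Harper models at flux $2\phi$. Whenever a coupling is at most $2$ we write
\[
t_a=2\cos\pi u,\qquad t_b=2\cos\pi v,\qquad u,v\in[0,\tfrac12].
\]
Put $\omega=e^{i\pi\phi}$, $Q=\omega^2$ and $z_n=zQ^n$ with $|z|=1$. In the Landau gauge,
\begin{equation}
(H\psi)_n=\gamma(\omega z_n)\psi_{n+1}+\gamma(z_n/\omega)\psi_{n-1}+t_b(z_n+z_n^{-1})\psi_n,\qquad \gamma(z)=t_a+z+z^{-1}.\label{H}
\end{equation}

\subsection{Wannier Diagram and Blocked Trajectories}

Let $\mathcal W$ be the set of points $(\phi,\rho)$ such that $\rho\in(0,1)$ is the filling of an open gap at flux $\phi$. Over a reduced fraction $p/q$, it consists of some of the \emph{vertices} $(p/q,r/q)$, $0<r<q$. The other vertices are called closed. The labels $(\sigma,\tau)\in\Z^2$ of the lines through a vertex differ by multiples of $(q,-p)$.

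Define the resonance set
\[
R=\begin{cases}\{\pm(u+v),\ \pm(u-v)\}+2\Z,& t_a\le2,\\ \{\pm v\}+2\Z,& t_b\le 2\le t_a,\\ \emptyset,& t_b>2.\end{cases}
\]
Call $(\sigma,\tau)$ \emph{blocked} at $\phi$ if $j\phi+\tau\in R$ for some integer $j$ with $|j|<|\sigma|$ and $j\not\equiv\sigma\pmod 2$. We use two known results.

\medskip
\noindent\textbf{Gap test} (Ref.~\onlinecite{Cav}, Theorem 1.1). \emph{At irrational $\phi$, the fillings of the open gaps are exactly the numbers $\sigma\phi+\tau\in(0,1)$ whose label is not blocked.}

\medskip
To compare notations, put $x=j\phi+\tau$. The test polynomial of Ref.~\onlinecite{Cav} is then $4[\cos\pi x-\cos\pi(u+v)][\cos\pi x-\cos\pi(u-v)]$ for $t_a\le2$, and $(t_b-2\cos\pi x)^2$ for $t_a\geq 2$. Its zero set is $R$.

\medskip
\noindent\textbf{Gap stability} \cite{Bel}. \emph{An energy in an open gap stays in a gap under small changes of the flux and the couplings. Its filling is $\sigma\phi+\tau$ with fixed integers $\sigma,\tau$.}

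\subsection{Similarities and M\"obius Maps}

Let $I\times J$ be an open rectangle in the strip $\R\times(0,1)$. Let
\[
\Psi(\phi,\rho)=(f(\phi),h(\phi,\rho))
\]
map it continuously into the strip, with $f$ and each $h(\phi,\cdot)$ strictly monotone. We call $\Psi$ a \emph{similarity} if, for some constant $K$, the equivalence
\[
(\phi,\rho)\in\mathcal W\iff\Psi(\phi,\rho)\in\mathcal W
\]
fails at no more than $K$ points on each vertical line. It is \emph{exact} if $K=0$.

This definition assumes nothing about the shape or species of a butterfly. A homeomorphism between pieces of the butterfly graph that respects vertical lines induces exact similarities, since passing from energy to filling collapses each gap to a point. Allowing $K>0$ is needed already in the Harper model, where the closed central gap corresponds to an open gap in an off-center sub-butterfly.

An \emph{integral map} is a map
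\begin{equation}
g(\phi,\rho)=\Big(\frac{a\phi+b}{c\phi+d},\ \frac{\pm\rho+m\phi+n}{c\phi+d}\Big),\qquad T=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL_2(\Z),\quad m,n\in\Z,\label{g}
\end{equation}
on a region where $c\phi+d>0$. It matches vertices with vertices, and $q'=(c\phi+d)q$. On labels it acts by
\begin{equation}
(\sigma',\tau')=(\pm\sigma+m,\ \pm\tau+n)\,T^{-1}.\label{lab}
\end{equation}
For any row vector $(j,k)$, the first entry of $(j,k)T^{-1}$ is
\begin{equation}
\det T\,\big[(c\phi+d)j-c(j\phi+k)\big].\label{slope}
\end{equation}

\section{Closed Gaps at Rational Flux}

Call $p/q$ \emph{doubly resonant} if $t_a<2$ and both $qu$ and $qv$ are integers. At such a flux, choose integer vectors $B_i=(j_i,k_i)$, $i=1,2$, such that
\begin{equation}
\{|j_1\phi+k_1|,\ |j_2\phi+k_2|\}=\{u,v\},\qquad 0<j_2\le j_1\le q/2.\label{B}
\end{equation}
They exist because $jp\equiv\pm qu$ and $jp\equiv\pm qv$ can be solved modulo $q$, and $0<u,v\le\frac12$. Put $e=(1,0)$.

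\begin{theorem}\label{rat}
(a) If $p/q$ is not doubly resonant, at most two of its $q-1$ gaps are closed.

(b) If $p/q$ is doubly resonant, every vertex that has a label with
\begin{equation}
(\sigma,\tau)\equiv B_1+B_2+e \pmod 2,\qquad j_1-j_2<|\sigma|<j_1+j_2\label{closed}
\end{equation}
is closed. There are $j_2$ such vertices, and at most one other gap is closed.
\end{theorem}

\subsection{Counting the Closed Gaps}

Introduce the transfer matrices
\[
A(z)=\begin{pmatrix}E-t_b(z+z^{-1})&-1\\ \gamma(\omega z)^2&0\end{pmatrix},\qquad M(z)=A(Q^{q-1}z)\cdots A(z).
\]
Let $Z=(-\omega z)^q$ and $\xi=(Z+Z^{-1})/2$. Impose $\psi_{n+q}=w^q\psi_n$ with $|w|=1$, and let $\eta=(w^q+w^{-q})/2$. With $\mathcal T_q$ the Chebyshev polynomial, put $\xi_0=\mathcal T_q(t_a/2)$ and $\eta_0=(-1)^{p+q}\mathcal T_q(t_b/2)$.

The product of the bonds and the trace of $M$ are Laurent polynomials of degree at most $q$, invariant under $z\to Qz$. Factoring $\gamma$, and taking the extreme coefficients of the trace from the matrix $A_0$ of the Appendix, gives
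\[
\prod_{n=0}^{q-1}\gamma(\omega z_n)=2(\xi_0-\xi),\qquad \operatorname{tr}M=P(E)-4\eta_0(\xi-\xi_0),
\]
where $P$ is monic of degree $q$. The $q\times q$ Bloch matrix thus obeys the Chambers relation \cite{Th}
\begin{equation}
\det(E-H)=P(E)+F(\xi,\eta),\qquad F=4(\xi-\xi_0)(\eta-\eta_0).\label{Ch}
\end{equation}
The roots of $P+F$ are real for all $(\xi,\eta)\in[-1,1]^2$, so a multiple root can occur only at an extreme value $F_0$ of $F$. Closed gaps correspond to these multiple roots. Each is a degenerate eigenvalue at every point where $F=F_0$.

\begin{lemma}
If an extreme value $F_0$ is nonzero, then $P+F_0$ has at most one multiple root.
\end{lemma}

The Lemma is proved in the Appendix. To treat $F_0=0$ we also need the Fourier representation. The substitution $\psi_n=w^ny(z_n)$ gives
\begin{equation}
w\gamma(\omega z)y(Qz)+w^{-1}\gamma(z/\omega)y(z/Q)+t_b(z+z^{-1})y(z)=Ey(z).\label{dual}
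\end{equation}
This couples the modes $z^l$ and $z^{l+1}$ by the bond
\begin{equation}
t_b+\omega wQ^l+(\omega wQ^l)^{-1}.\label{dualbond}
\end{equation}
So the Bloch matrix is a ring of sites, which is cut when $\xi=\xi_0$. It is also a ring of modes, which is cut when $\eta=\eta_0$.

Zero is an extreme value of $F$ only if $\min(|\xi_0|,|\eta_0|)=1$. This leaves three cases.

(1) \emph{One coupling equals $2$.} The corresponding ring is cut at exactly one bond. An open chain with nonzero bonds has simple spectrum, so $P$ has no multiple root.

(2) \emph{$t_a>2>t_b$ and $|\eta_0|=1$.} The ring of modes splits into two chains. A common eigenvalue would give Laurent polynomial solutions $y_1,y_2$ of Eq.~(\ref{dual}), with exponents in two adjacent intervals that together contain $q$ integers. Their Wronskian
\[
X(z)=\gamma(\omega z)[y_1(Qz)y_2(z)-y_1(z)y_2(Qz)]
\]
is nonzero, because their top exponents differ modulo $q$. Its exponents differ by at most $q$, and Eq.~(\ref{dual}) gives $X(z/Q)=w^2X(z)$. Hence $X=z^k(\kappa_0+\kappa_1z^q)$, and all its nonzero roots have the same modulus. The two zeros of $\gamma$ have different moduli, which is a contradiction. Again $P$ has no multiple root.

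(3) \emph{The flux is doubly resonant.} At $(\xi_0,\eta_0)$ both rings split. The two zeros of the bond have ratio $e^{2\pi iu}$ in one ring and $e^{2\pi iv}$ in the other. So one ring splits into chains of lengths $j_1,q-j_1$, and the other into chains of lengths $j_2,q-j_2$. This is the commutation with time and band limiting found by Gr\"unbaum \cite{Gru}; see also Ref.~\onlinecite{CY}.

Each chain has simple spectrum, so a degenerate eigenvalue must belong to the chain of length $j_2$. Conversely, take an eigenvector of that chain. Up to phases, its components in the other basis are the values of a nonzero polynomial of degree less than $j_2$ at distinct points. Fewer than $j_2$ of them vanish. The vector therefore has a nonzero projection on both chains of the other ring, and its eigenvalue is degenerate. Thus $P$ has exactly $j_2$ multiple roots.

Together with the Lemma, this proves (a). It also shows that at most $j_2+1$ gaps are closed in (b). The bound in (a) is attained: for $\phi=\frac13$, $t_a=\frac12$ and $t_b=0$, the bonds at one phase are $\frac32,\frac32,-\frac32$, and both gaps close.

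\subsection{Locating the Closed Gaps}

Let $(\sigma,\tau)$ satisfy Eq.~(\ref{closed}). Blocking is unchanged by negating a label, so suppose that $0<\sigma<q$. Consider the labels $(\sigma,\tau)+k(q,-p)$.
\begin{itemize}
\item For even $k$ we have $|\sigma+kq|>j_1-j_2$. The label is blocked with $j=j_1-j_2$.
\item For odd $k$ we have $|\sigma+kq|>q-j_1-j_2$. The label is blocked with $j=j_1+j_2-q$.
\end{itemize}
So every line through the vertex is blocked.

If the gap were open, its own label would be blocked by a relation $j\phi+\tau\equiv\pm u\pm v\pmod2$. Move $\phi$ to a nearby irrational number, and adjust $u\in(0,\frac12)$ to keep this relation. By stability the gap stays open with the same label. This contradicts the gap test, which is symmetric in $t_a$ and $t_b$. Hence the vertex is closed.

The vertices in question have the fillings $\rho\in(0,1)$ given by
\begin{equation}
\pm\rho\equiv\sigma\phi+k_1+k_2\pmod 2,\qquad \sigma=j_1-j_2+1,\ j_1-j_2+3,\ \dots,\ j_1+j_2-1.\label{fill}
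\end{equation}
Each of these $j_2$ values of $\sigma$ gives one filling. Two different values $\sigma,\tilde\sigma$ could give the same filling only if $q$ divided $(\sigma\pm\tilde\sigma)/2$, which is impossible. This completes the proof of Theorem \ref{rat}. \qed

\medskip
We record two consequences of Eq.~(\ref{fill}). First, the indices $r=q\rho$ all have the same parity. Any interval $J$ therefore contains at least $q|J|/2-O(1)$ open vertices.

Second, let $p/q$ tend to an irrational number. For each integer $k\ge1$, the sum of $\cos\pi k\rho$ over a run of consecutive terms of Eq.~(\ref{fill}) is at most $1/|\sin\pi k\phi|$ in modulus, which stays bounded. By Weyl's criterion,
\begin{equation}
\text{a run of $\nu$ terms puts } \nu|J|+o(q)\text{ closed vertices in }J,\label{equi}
\end{equation}
uniformly in $J$. It follows that the open vertices become uniformly distributed in $(0,1)$ along every sequence of fractions with an irrational limit.

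\section{Every Self-Similarity is Integral}

\begin{theorem}\label{rigid}
Let $\Psi=(f,h)$ be a similarity on $I\times J$.

(a) We have $h=\lambda(\phi)\rho+\mu(\phi)$. The function $f$ is continuously differentiable, with $|f'|=\lambda^2$.

(b) Every subinterval of $I$ contains an interval over which $\Psi$ is a single integral map. In particular, if $f$ is a M\"obius map, it lies in $PGL_2(\Z)$.

(c) Suppose that $\Psi$ has a fixed point at which $|f'|=\zeta^{-2}$ with $\zeta>1$. Then $\zeta$ is a quadratic unit. Hence $\zeta$ or $\zeta^2$ equals $[n^*+1;\overline{1,n^*}]$ for an integer $n^*\ge1$.
\end{theorem}

\begin{proof}
\emph{The diagram at irrational flux.} Let $L_\phi=\Z+\phi\Z$. Each pair $\pm x+2\Z$ in $R$ either blocks nothing, or blocks the labels of one class modulo $2$ for which $|\sigma|$ exceeds a threshold. So, up to a finite set, the fillings of the open gaps form $\Sigma_\phi\cap(0,1)$, where $\Sigma_\phi$ is a union of at least two cosets of $2L_\phi$ in $L_\phi$.

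Call an irrational $\phi$ \emph{resonant} if $L_\phi$ contains an irrational element of $R$. There are countably many such fluxes. At every other irrational flux, blocking requires $j=0$. Then the class $e$ is blocked if $0\in R$, and nothing is blocked otherwise.

\emph{The function $h$ is affine in $\rho$.} The vertical sections of $\mathcal W$ are finite at rational flux and dense at irrational flux. Hence $f(\phi)$ is rational exactly when $\phi$ is.

Let $p/q$ tend to an irrational $\phi\in I$, and count the open vertices in two compact intervals $J_1,J_2\subset J$. By uniform distribution, the ratio of the counts tends to $|J_1|/|J_2|$. Counting their images instead gives the limit $|h(\phi,J_1)|/|h(\phi,J_2)|$. The two limits agree, so $h(\phi,\cdot)$ is affine. By continuity, $h=\lambda\rho+\mu$ for all $\phi$, with continuous $\lambda\ne0$ and $\mu$.

\emph{Integrality.} Let $\phi$ be irrational and $\phi'=f(\phi)$. The sets $\lambda\Sigma_\phi+\mu$ and $\Sigma_{\phi'}$ agree on an interval, up to finitely many points. They are finite unions of cosets of $2\lambda L_\phi$ and of $2L_{\phi'}$. By the pigeonhole principle, these two groups share arbitrarily small nonzero elements, so their intersection is dense. The symmetric difference of the two sets is invariant under this intersection and finite on an interval. It is therefore empty:
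\begin{equation}
\lambda\Sigma_\phi+\mu=\Sigma_{\phi'}.\label{Sig}
\end{equation}

Let $D_\phi$ be the group generated by the differences of elements of $\Sigma_\phi$. Then $2L_\phi\subset D_\phi\subset L_\phi$ and $\lambda D_\phi=D_{\phi'}$. If neither flux is resonant, at least three cosets are present at each. In that case $\lambda L_\phi=L_{\phi'}$ and $\mu\in L_{\phi'}$. As in the classification of rotation algebras \cite{Rie}, comparing bases gives, with a suitable sign,
\[
1=|\lambda|(c\phi+d),\qquad \phi'=|\lambda|(a\phi+b),\qquad \mu=|\lambda|(m\phi+n),\qquad ad-bc=\pm1 .
\]

Thus, apart from a countable set, $I$ is covered by countably many closed sets over each of which $\Psi$ equals one integral map. Baire's theorem gives (b).

The same covering shows that $f$ maps null sets to null sets, and that $|f'|=\lambda^2$ almost everywhere. A continuous monotone function with the first property is locally absolutely continuous. Since $\lambda$ is continuous, (a) follows.

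\emph{Fixed points.} Let $\phi_*$ be the flux of the fixed point, so that $|\lambda(\phi_*)|=1/\zeta$. Suppose first that $\phi_*=p_0/q_0$. Each iterate $\Psi^k$ is a similarity near the fixed point. Apply it to Farey neighbors $p/q$ of $\phi_*$, with $q\to\infty$. The image $p'/q'$ satisfies
\[
\frac1{q'q_0}\le\Big|\frac{p'}{q'}-\phi_*\Big|=\frac{\zeta^{-2k}+o(1)}{qq_0}.
\]
Counting open vertices gives $q'\zeta^{-k}\le(2+o(1))q$. Together these imply $\zeta^k\le2$ for all $k$, which is false.

So $\phi_*$ is irrational, and multiplication by $\zeta$ is an automorphism of $D_{\phi_*}\cong\Z^2$. Hence $\zeta$ is a quadratic unit, and $\zeta$ or $\zeta^2$ has norm $1$. A unit greater than $1$ with norm $1$ and trace $n^*+2$ has the stated continued fraction.
\end{proof}

The non-integer recursions contemplated in Ref.~\onlinecite{Sat} therefore do not occur. Such a matrix may match the edges and centers of two butterflies, but it cannot match the gaps inside them.

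\section{Which Recursions Survive}

Call a M\"obius map \emph{admissible} if it is the flux part $f$ of some similarity. Let $\|x\|$ denote the distance from $x$ to $\Z$.

\begin{theorem}\label{main}
The admissible maps are exactly the maps $\phi\mapsto(a\phi+b)/(c\phi+d)$ in $PGL_2(\Z)$ that satisfy the following condition.
\begin{enumerate}
\item[(i)] If $t_b>2$, or if $t_b\le2\le t_a$ and $v$ is rational, there is no condition.
\item[(ii)] If $t_a<2$ and $u,v$ are rational with least common denominator $N$, the condition is
\begin{equation}
c\equiv0\pmod N,\qquad \{\|du\|,\|dv\|\}=\{u,v\}.\label{cong}
\end{equation}
\item[(iii)] In all other cases, that is, when $R$ contains an irrational number, the condition is $c=0$.
\end{enumerate}
In cases (i) and (ii), every admissible matrix with determinant $1$ and trace greater than $2$ gives a contracting similarity with a fixed point.
\end{theorem}

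By Theorem \ref{rigid}(b), it suffices to consider integral maps $g$. We work on a bounded rectangle on which $c\phi+d$ stays away from zero. In the existence proofs we take the upper sign in Eq.~(\ref{g}) and prescribe only the class of $(m,n)$ modulo $2$. At an irrational flux, the numbers $m\phi+n$ from one class are dense. So $(m,n)$ can always be chosen to map a small rectangle into the strip.

The same remark gives the last assertion. At the attracting fixed point $\phi_*$ of $T$ we have $c\phi_*+d=\zeta>1$. The map $g$ fixes the filling $(m\phi_*+n)/(\zeta-1)$, and we can place this in $(0,1)$.

\subsection{The Full Modular Group}

In case (i), take $(m,n)\equiv eT+e\pmod 2$. By Eq.~(\ref{lab}), $g$ preserves the class $e$. No flux is resonant, so $g$ preserves $\mathcal W$ at irrational flux. No flux is doubly resonant, so Theorem \ref{rat}(a) gives $K\le4$.

\subsection{Congruence Subgroups}

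In case (ii), the doubly resonant fluxes are those with $N\mid q$.

\emph{Sufficiency.} Assume Eq.~(\ref{cong}). Choose a signed permutation $(u',v')$ of $(u,v)$ with $du'\equiv u$ and $dv'\equiv v$ modulo $1$, taking $u'=v'$ if $u=v$. The vectors
\[
S_u=(cu',\,du'-u),\qquad S_v=(cv',\,dv'-v)
\]
have integer entries. Take
\begin{equation}
(m,n)\equiv S_u+S_v+eT+e\pmod2.\label{mn}
\end{equation}
At irrational flux the only class that can be blocked is $e$. This happens when $u=v$, and then $g$ preserves that class. If $N\nmid q$, then $N\nmid q'$, and there are at most four exceptional vertices.

Now let $N\mid q$. If $j_i\phi+k_i=\pm u$, put $B_i'=(B_i\pm S_u)T^{-1}$, and do likewise for $v$. Direct substitution and Eq.~(\ref{slope}) give
\[
j_i'\phi'+k_i'=\pm u'\ \text{ or }\ \pm v',\qquad j_i'=\det T\,(c\phi+d)\,j_i .
\]
So the vectors $(\det T)B_i'$ satisfy Eq.~(\ref{B}) at $\phi'$. By Eq.~(\ref{mn}), a label is congruent to $B_1+B_2+e$ exactly when its image is congruent to $B_1'+B_2'+e$.

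For a label through a vertex of the rectangle, Eq.~(\ref{slope}) also gives
\begin{equation}
|\sigma'|=(c\phi+d)|\sigma|+O(1),\label{sig}
\end{equation}
uniformly in $p/q$. Thus condition (\ref{closed}) is preserved in both directions, unless $|\sigma|$ is within a bounded distance of $j_1\pm j_2$. This affects a bounded number of vertices. By Theorem \ref{rat}(b), $g$ is a similarity.

\emph{Necessity.} Let $g$ be a similarity on $I\times J$. Let $p/q$ tend to an irrational point of $I$, with $q$ a power of $N$ and $p\equiv1\pmod N$. Then $j_2/q=u$ and $j_1/q=v$.

By Eq.~(\ref{equi}), $J$ contains $(u+o(1))q|J|$ closed vertices. So $p'/q'$ is doubly resonant for large $q$, and $N\mid cp+dq$ gives $N\mid c$. Now $p'\equiv a$ and $ad\equiv\pm1$ modulo $N$, and hence
\[
\{j_1'/q',\ j_2'/q'\}=\{\|du\|,\|dv\|\}.
\]
The image $J'$ of $J$ satisfies $q'|J'|=q|J|$. Comparing the numbers of closed vertices in $J$ and $J'$ therefore gives $j_2'/q'=u$.

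The quantity $\|\sigma/q\|$ depends only on the vertex, and by Eq.~(\ref{slope}) the map $g$ changes it by $O(1/q)$. On the vertices (\ref{closed}) it exceeds $(j_1-j_2)/q$. By Eq.~(\ref{equi}), unboundedly many of those in $J$ come within any given distance of this bound. The same holds in $J'$. Hence $(j_1'-j_2')/q'=v-u$, and Eq.~(\ref{cong}) follows.

\subsection{Loss of the Hierarchy}

In case (iii), the maps $\phi\mapsto\pm\phi+b$ are admissible. Indeed, $\mathcal W$ is invariant under $\phi\to-\phi$ and under $(\phi,\rho)\to(\phi+1,1-\rho)$.

Conversely, suppose that $g$ is a similarity with $c\neq0$, and shrink $I$ so that $|I|<1$. Fix an irrational $x\in R$ and a large prime $j$. There are $j|I|+O(1)$ integers $k$ with $\phi=(x+k)/j\in I$, and they are distinct modulo $j$.

At each such flux, a class with even $\sigma$ is missing from $\Sigma_\phi$. So $\Sigma_\phi$ has fewer cosets than at a non-resonant flux. By Eqs.~(\ref{lab}) and (\ref{Sig}), the same is true of $\Sigma_{\phi'}$. Hence $L_{\phi'}=L_\phi/(c\phi+d)$ contains an irrational $x'\in R\cap[-1,1]$. There are at most four possible $x'$. With $\ell=ck+dj$, this says that
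\begin{equation}
x'(cx+\ell)=n_1(x+k)+n_2j\quad\text{for some }n_1,n_2\in\Z.\label{res}
\end{equation}

Fix $x'$. Unless both $x'$ and $xx'$ lie in $\Q+\Q x$, Eq.~(\ref{res}) holds for at most one $\ell$, and so for at most one $k$. Otherwise write $x'=r_1x+r_0$ and $cxx'=s_1x+s_0$, with rational coefficients and $r_1\ne0$. Comparing coefficients in Eq.~(\ref{res}) gives, for large $j$,
\[
(r_1ck+s_1)k\equiv r_0ck+s_0\pmod j .
\]
This congruence has at most two solutions. So at most eight values of $k$ are possible in total, which is false for large $j$. Theorem \ref{main} is proved. \qed

\section{The New Species of Butterflies and $\Gamma_0(6)$}

The new species of Ref.~\onlinecite{Sat} were found at $t_a=t_{ab}=1$ and $t_b=0$. Here $u=\frac13$, $v=\frac12$ and $N=6$. For this model the exceptional gaps of Theorem \ref{rat} can also be determined.

\begin{theorem}\label{six}
Let $t_a=t_{ab}=1$ and $t_b=0$.

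(a) At irrational flux every labeled gap is open. At flux $p/q$, the $r$th gap is closed if and only if either $r=q/2$, or
\[
6\mid q\quad\text{and}\quad r\equiv\sigma p \pmod q\ \text{ for some $\sigma$ with }\ \frac q6<\sigma<\frac{5q}6,\quad \sigma-\frac q6\ \text{odd}.
\]

(b) The orientation-preserving admissible maps are those of $\Gamma_0(6)=\{T\in SL_2(\Z):6\mid c\}$. Their scaling factors $\zeta>1$ are exactly the numbers $[n^*+1;\overline{1,n^*}]$ with $n^*>0$ and $n^*\equiv0$ or $2\pmod 6$.

(c) Let $T\in\Gamma_0(6)$ have $c\ne0$. The map
\[
\phi'=\frac{a\phi+b}{c\phi+d},\qquad \rho'-\tfrac12=\frac{\rho-\frac12}{c\phi+d}
\]
is an exact similarity on the whole region $c\phi+d\ge|c|/2$, $0<\rho<1$.
\end{theorem}

\begin{proof}
(a) The set $R=\{\pm\frac16,\pm\frac56\}+2\Z$ blocks nothing at irrational flux.

Let $q$ be odd. The extreme values of $F$ are attained at $\xi,\eta=\pm1$, where $z$ and $w$ are roots of unity. There the entries and eigenvalues of the ring of modes are algebraic integers. Its bonds (\ref{dualbond}) are $\pm(\theta+\theta^{-1})$, where $\theta$ runs over the $q$th roots of unity.

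Reduce modulo a prime ideal above $2$. These roots remain distinct, so only the bond with $\theta=1$ vanishes. The reduction of $E-H$ is then an open chain with nonzero bonds, and has rank at least $q-1$. The same bound holds before reduction. Hence no gap is closed.

Let $q$ be even. At every flux, $\psi_n\to(-1)^n\psi_n$ takes $H$ to $-H$. An open gap at $E=0$ would thus have filling $\frac12$ on an interval of fluxes, contrary to gap stability. So the central gap is closed. The same symmetry makes $P$ even. By the Lemma, only $E=0$ can then be a multiple root at a nonzero extreme value.

If $3\nmid q$, then $|\xi_0|=\frac12$ and both extreme values are nonzero, so no other gap closes. If $6\mid q$, then $j_1=q/2$ and $j_2=q/3$. Equation (\ref{fill}) gives the $q/3$ listed gaps, since the listed range is invariant under $\sigma\to q-\sigma$. The central gap is not among them, so it is the one further closed gap that Theorem \ref{rat}(b) allows.

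(b) If $6\mid c$ then $d\equiv\pm1\pmod6$, so Eq.~(\ref{cong}) reduces to $6\mid c$. In $\Gamma_0(6)$ we have $a\equiv d\equiv\pm1$, so the trace $n^*+2$ is congruent to $\pm2$ modulo $6$. Every such trace occurs, as is shown by
\[
\begin{pmatrix}1&k\\6&6k+1\end{pmatrix},\qquad\begin{pmatrix}-1&k\\-6&6k-1\end{pmatrix}.
\]

(c) This is the integral map with $m=c/2$ and $n=(d-1)/2$. It preserves the line $\rho=\frac12$ and the number $\gcd(q,6)$. By (a), only the case $6\mid q$ needs checking. We have $\sigma'=d\sigma-c\tau+c/2$. Since $p$ and $d$ are odd and $c/3$ is even, $\sigma'-q'/6\equiv\sigma-q/6\pmod 2$. Moreover, for every odd integer $s$,
\[
\sigma'-\frac{sq'}6=(c\phi+d)\Big(\sigma-\frac{sq}6\Big)-c\Big(\rho-\frac12\Big).
\]
If $\sigma-q/6$ is odd, the first term on the right has modulus at least $|c|/2$, and the second is smaller. So $6\sigma/q$ and $6\sigma'/q'$ lie between the same consecutive odd integers. The condition in (a) is therefore preserved in both directions.
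\end{proof}

For the matrix $T_0$ of Eq.~(\ref{T0}), the region in (c) is $\phi\le\frac13$. It contains Satija's sequence of type-II butterflies,
\[
[\tfrac15,\tfrac14,\tfrac13]\to[\tfrac4{19},\tfrac3{14},\tfrac29]\to[\tfrac{15}{71},\tfrac{11}{52},\tfrac7{33}]\to\cdots .
\]
Her recursion, inferred from three levels, thus holds exactly for the Wannier diagram at all levels. Its factor $2+\sqrt3$ has $n^*=2$, the smallest value allowed by (b). The golden-mean factor $(3+\sqrt5)/2$ of the Harper butterfly has $n^*=1$, and no M\"obius recursion of this model produces it.

\section{Summary and Conclusions}

Self-similarity of the Wannier diagram forces integer matrices, whatever the species of butterfly. NNN hopping therefore adds no new flux scaling factors, but it can remove old ones. Weak NNN hopping keeps every M\"obius recursion. When $2|t_{ab}|$ exceeds both nearest-neighbor couplings, only a congruence subgroup remains if the angles $u,v$ are rational, and no contracting M\"obius recursion remains otherwise.

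The restrictions proved here apply to the butterfly graph itself. The existence statements concern the Wannier diagram: they match open gaps with open gaps, but make no claim about gap widths or about the Chern number selected at a rational flux. The count of closed gaps in Section III\,A is independent of the preprint \cite{Cav}, while the later arguments use its gap test.

\appendix
\section{At Most One Touching at a Nonzero Extreme Value}

Suppose that $E\ne E'$ are both multiple roots of $P+F_0$, with $F_0\neq0$. Primes will refer to $E'$. We study the solutions of
\begin{equation}
G(Qz)A(z)=A'(z)G(z).\label{G}
\end{equation}
We show that invertible solutions exist locally over the Riemann sphere with coordinate $Z$. A degree count then gives a nonzero global solution, which is impossible. This follows the pattern of rigidity arguments for differential equations \cite{Katz}.

Near $z=0$ and $z=\infty$ we change frames. With upper signs at $0$ and lower signs at $\infty$, put $V=\operatorname{diag}(1,z^{\mp1})$. Replace $A$ by $z^{\pm1}V(Qz)^{-1}A(z)V(z)$, do the same for $A'$, and replace $G$ by $V^{-1}GV$. Both transfer matrices become holomorphic, with the same value
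\[
A_0=\begin{pmatrix}-t_b&-1\\1&0\end{pmatrix}
\]
at the point. The matrices $M$ and $M'$ are conjugated and multiplied by a constant times $Z^{\pm1}$.

\emph{Step 1: the discriminant.} The matrices $M$ and $M'$ have equal traces and equal determinants. Their traceless parts $Y,Y'$ satisfy
\[
-4\det Y=-4\det Y'=[F(\xi,1)-F_0]\,[F(\xi,-1)-F_0].
\]
The two factors are affine in $\xi$, differ by $8(\xi-\xi_0)$, and equal $-F_0\ne0$ at $\xi_0$. So they have no common zero, and at least one is nonconstant. In our frames $\det Y$ therefore has four zeros on the $Z$-sphere, counted with multiplicity. They are simple, except that any zero at $Z=\pm1$ is double.

There is a double zero, because $F_0$ is attained at a corner of $[-1,1]^2$. At any double zero, $\xi\ne\xi_0$, so no bond vanishes. There $E$ and $E'$ are degenerate periodic or antiperiodic eigenvalues. Hence $M$ and $M'$ are scalar, and we may divide $Y$ and $Y'$ locally by $Z\mp1$. After this division, $\det Y$ has at most two zeros on the sphere, and they are simple.

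\emph{Step 2: local solutions.} Over a neighborhood of each point of the $Z$-sphere, Eq.~(\ref{G}) has a holomorphic invertible solution. There are three cases.

(1) Let $Z\neq0,\infty$ and $\xi\neq\xi_0$. Fix one point $z$ above $Z$. The matrix $Y$ is nonzero there, because its determinant vanishes to at most first order. It therefore has a cyclic vector $\chi$. In the frame $(\chi,Y\chi)$ it is the companion matrix of its characteristic polynomial. The same is true of $Y'$, so $GM=M'G$ has an invertible solution near $z$. Since $A$ and $A'$ are invertible along the orbit, Eq.~(\ref{G}) extends $G$ to the other points above $Z$. The extension closes up after $q$ steps.

(2) Let $\xi=\xi_0$. Then $M$ has the distinct eigenvalues $-F_0$ and $0$. In holomorphic eigenbases of $M$ along the orbit, $A=\operatorname{diag}(\alpha_1,\alpha_2)$, and the product of $\alpha_i$ around the orbit is the $i$th eigenvalue. So $\alpha_1$ does not vanish, and $\alpha_2$ is $\gamma(\omega z)^2$ times a nonvanishing function. The same holds for $A'$. The ratios $\alpha_i'/\alpha_i$ are thus holomorphic and nonvanishing, with product $1$ around the orbit. Hence Eq.~(\ref{G}) has an invertible diagonal solution.

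(3) Let $z=0$; the point $\infty$ is treated in the same way. Choose a branch of the $q$th root near the spectrum of $A_0^q$, and put $C=AM^{-1/q}$. The products $C_k(z)=C(Q^{k-1}z)\cdots C(z)$ satisfy $C_0=C_q=1$. The average
\[
\Gamma(z)=\frac1q\sum_{k=0}^{q-1}C(0)^{-k}C_k(z)
\]
satisfies $\Gamma(0)=1$ and $\Gamma(Qz)C(z)=C(0)\Gamma(z)$. After this change of gauge,
\[
A=C(0)M^{1/q},\qquad Y(Qz)=C(0)Y(z)C(0)^{-1}.
\]
The same holds for $E'$, with the same matrix $C(0)$.

If $A_0^q$ is not scalar, choose the branch so that $C(0)=1$. Put $j=0$, and let $\chi$ be a cyclic vector of $Y(0)$.

If $A_0^q$ is scalar, choose the branch and the basis so that $C(0)=\operatorname{diag}(1,Q^j)$ with $0<j<q$. Let $\chi$ be the first basis vector. Then $Y_{11}$, $z^{-j}Y_{21}$ and $z^{j-q}Y_{12}$ are holomorphic in $Z$, and $Y_{11}(0)=0$. Since the zero of $\det Y$ is simple, $z^{-j}Y_{21}$ is nonzero at $0$.

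In both situations $(\chi,z^{-j}Y\chi)$ is a holomorphic frame. Passing to it leaves $C(0)$ unchanged and gives
\[
Y=\begin{pmatrix}0&-z^{-j}\det Y\\ z^j&0\end{pmatrix}.
\]
So $A$ and $A'$ have the same normal form, which supplies $G$.

\emph{Step 3: the degree.} The local holomorphic solutions of Eq.~(\ref{G}) form the kernel of a map between vector bundles on the $Z$-sphere. They therefore form a vector bundle $\mathcal E$. Its rank is at most $2$, since at a generic point a solution is determined by one matrix intertwining $M$ with $M'$.

For any solution, $\det G$ is invariant under $z\to Qz$. So the determinant is a holomorphic quadratic form on $\mathcal E$, and its Gram determinant is a section of $(\det\mathcal E)^{-2}$. If $G$ is an invertible local solution, then $GY$ is also a solution, and
\[
\det(sG+tGY)=\det G\,(s^2+t^2\det Y).
\]
Thus $\mathcal E$ has rank $2$, and the Gram determinant vanishes to no higher order than $\det Y$. By Step 1, $-2\deg\mathcal E\le2$. The Riemann--Roch theorem now gives at least $\deg\mathcal E+2\ge1$ independent global solutions.

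\emph{Step 4: the contradiction.} For a global solution, regularity in the frames at $0$ and $\infty$ forces $G_{12}=0$ and makes $G_{11}$ and $G_{22}$ constant. The second column of Eq.~(\ref{G}) then gives $G_{11}=G_{22}$ and $G_{21}=0$. Its upper left entry gives $(E-E')G_{11}=0$. Hence $G=0$, contrary to Step 3. This proves the Lemma. \qed

\begin{thebibliography}{99}
\bibitem{Hof} D. R. Hofstadter, Phys. Rev. B {\bf 14}, 2239 (1976).
\bibitem{W} G. H. Wannier, Phys. Status Solidi B {\bf 88}, 757 (1978).
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. {\bf 49}, 405 (1982).
\bibitem{Sat} I. I. Satija, \emph{Geometry, Number Theory and the Butterfly Spectrum of Two-Dimensional Bloch Electrons}, arXiv:2106.13875.
\bibitem{LMP} M. P. Lamoureux, J. A. Mingo and S. R. Pachmann, \emph{Spectra self-similarity for almost Mathieu operators}, arXiv:1005.1305.
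\bibitem{SW} I. I. Satija and M. Wilkinson, J. Phys. A {\bf 53}, 085703 (2020).
\bibitem{Eight} I. I. Satija, \emph{Building the Butterfly Fractal: The Eightfold Way}, arXiv:2406.00068.
\bibitem{vM} P. van Mouche, Commun. Math. Phys. {\bf 122}, 23 (1989).
\bibitem{CEY} M.-D. Choi, G. A. Elliott and N. Yui, Invent. Math. {\bf 99}, 225 (1990).
\bibitem{HK} Y. Hatsugai and M. Kohmoto, Phys. Rev. B {\bf 42}, 8282 (1990).
\bibitem{KSC} J. A. Ketoja, I. I. Satija and J. C. Chaves, \emph{Decimation Studies of Bloch Electrons in a Magnetic Field}, arXiv:cond-mat/9501042.
\bibitem{Cav} R. Cavicchioli, \emph{The Dry Martini Problem in the Extended Harper's Model}, arXiv:2612.17491.
\bibitem{BF} D. S. Borgnia and M. Faust, arXiv:2112.06869v2.
\bibitem{Bel} J. Bellissard, \emph{K-theory of C*-algebras in solid state physics}, Lecture Notes in Physics {\bf 257}, 99 (1986); Commun. Math. Phys. {\bf 160}, 599 (1994).
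\bibitem{Th} D. J. Thouless, Phys. Rev. B {\bf 28}, 4272 (1983); J. H. Han, D. J. Thouless, H. Hiramoto and M. Kohmoto, Phys. Rev. B {\bf 50}, 11365 (1994).
\bibitem{Gru} F. A. Gr\"unbaum, SIAM J. Alg. Disc. Meth. {\bf 2}, 136 (1981).
\bibitem{CY} W. R. Casper and M. Yakimov, \emph{The restricted discrete Fourier transform}, arXiv:2407.20379.
\bibitem{Rie} M. A. Rieffel, Pacific J. Math. {\bf 93}, 415 (1981).
\bibitem{Katz} N. M. Katz, \emph{Rigid Local Systems} (Princeton University Press, 1996).
\end{thebibliography}
\end{document}
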